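# Interpretable Dose-Response Curves without Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propensity score trimming stabilizes dose-response estimation, but it changes the population from one dose to the next, and a trimmed curve can fall while every subject's response rises. This work determines when a curve can be both interpretable and estimable. Call a curve *faithful* if its slope always lies between the smallest and largest covariate-specific slopes. For arbitrary sequences of designs, we give necessary and sufficient conditions for consistently estimating some faithful curve. With one continuous treatment, it is enough that covariates do not locally determine the dose. With two or more, some subjects must be able to receive every dose. For one treatment we also find the minimax risk, up to a logarithmic factor, for every design and every convex symmetric outcome model. If the propensity score is log-concave in the dose, unrestricted effect heterogeneity costs at most a factor $(\log n)^{3/2}$. Finally, we construct a doubly robust estimator that uses no inverse propensity scores and has the asymptotic variance of a randomized trial. With black-box nuisance estimates, its rate is minimax optimal among all estimators of all faithful curves.

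## 1 Introduction

We study the effect of a continuous treatment when most subjects could only have received a narrow range of doses. The usual target is the mean outcome if everyone received dose $a$. In this setting it is either unidentified or identified only through very large inverse propensity scores. Branson et al. (2023) respond by trimming, at each dose, the subjects whose propensity score is small, and they derive doubly robust estimators for a smoothed version of the resulting curve.

They also point out the cost. The trimmed population moves with the dose, so the curve mixes the effect of treatment with a change in who is being averaged. Using one trimmed population for all doses avoids this, but in their application it removed nearly everyone. They leave open how to define a curve that is both interpretable and estimable.

We answer this question for a basic notion of interpretability: the slope of the curve must lie between the smallest and largest covariate-specific slopes. We call such a curve faithful. Our lower bounds hold for all faithful estimands at once, whether linear, nonlinear or chosen from the data. There are three main findings.

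1. **The answer depends on the number $k$ of treatments.** For $k=1$, a faithful curve is estimable exactly when there is residual treatment variation in every dose interval. For $k\ge2$, common overlap is necessary and sufficient. If the dose is a covariate plus Gaussian noise of size $\tau$, the required sample size is about $\tau^{-2}$ in the first case and about $\exp\{k/(8\tau^2)\}$ in the second.
2. **For one treatment, heterogeneity is nearly free.** The minimax risk is, up to logarithms, the largest effect that all subjects can share without being detected. For every log-concave propensity score, this is within logarithms of the risk when effects are known to be homogeneous.
3. **One faithful curve admits optimal doubly robust inference.** Its estimator's nuisance bias is bounded, uniformly in the dose, by a product of two errors measured on the observed data distribution.

Section 2 defines faithful curves. Section 3 treats arbitrary designs, and Section 4 treats estimated nuisance functions. Section 5 discusses limitations. All proofs are in the Supplementary Material.

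### 1.1 Related Work

For binary treatments, Crump et al. (2006, 2009) and Li et al. (2018) choose the target population to minimize variance. Hines et al. (2023) and Yu (2026) do so for scalar average derivatives of a continuous treatment. Other responses to positivity violations include tilted interventions (Schindl et al., 2024), partial identification (Koo et al., 2026), and restricting extrapolation for exposure mixtures (Antonelli and Zigler, 2024). Faithfulness is a version, for curves, of the nonnegative-weights requirement in Blandhol et al. (2022) and Goldsmith-Pinkham et al. (2024).

The closest impossibility result is that of McClean et al. (2024). For discrete treatments, they ask that a collection of stochastic-intervention means rank two treatments correctly whenever all subjects agree, and show that identification then requires common overlap. Our criterion asks for agreement along the path between two doses. This change removes the need for common overlap when $k=1$, but not when $k\geq2$. Our proof of the latter uses a Condorcet cycle.

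The curve in Section 4 is not new. It is the accumulated local effect of Apley and Zhu (2020), and its slope is the response studied by Altonji and Matzkin (2005) and Florens et al. (2008). Zhang et al. (2024) use it to identify the population curve without positivity, under a structural assumption that additive models satisfy. Zhang and Chen (2025) give doubly robust estimators of its derivative under additive confounding. We make no additivity assumption, estimate the curve itself at the univariate regression rate, and prove optimality over all faithful estimands.

Several of our tools are borrowed. Moduli of continuity follow Donoho (1994) and Armstrong and Kolesár (2021), and confidence sets built from linear statistics follow Juditsky and Nemirovski (2020). Section 4 combines the integration by parts of Powell et al. (1989) with pseudo-outcome regression (Kennedy et al., 2017), and its variance parallels the oracle property of additive models (Horowitz et al., 2006). The black-box framework is that of Balakrishnan et al. (2023) and Jin and Syrgkanis (2024), with mixture lower bounds as in Robins et al. (2009).

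## 2 Setup and Causal Estimands

### 2.1 Notation

We write $\mathbb P_n$ for a sample average, $\mathbb I$ for an indicator, and $\partial$ for a derivative in the dose. For a function on $[0,1]^k$, let $\operatorname{osc}(f)=\sup f-\inf f$. Constants $c,C>0$ may change from line to line. Throughout, $n\ge3$.

### 2.2 Causal Estimands for Continuous Treatments

We observe $n$ independent copies of $(X,A,Y)$, with covariates $X\in\mathcal X$, treatment $A\in\mathbb R^k$ and outcome $|Y|\le1$. The doses of interest are $[0,1]^k$. The law $Q$ of $(X,A)$ is the *design*, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(Q)$. When it exists, the conditional density $\pi(a|x)$ of $A$ is the propensity score.

Let $\mu(x,a)=\mathbb E[Y(a)\mid X=x]$ be the response of a subject with covariates $x$. We assume consistency and no unmeasured confounding, in the form
$$\mathbb E[Y\mid X,A]=\mu(X,A).$$
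We do not assume positivity.

Let $\mathcal M_1$ contain all measurable $\mu$ that are continuously differentiable in $a$, with $\mu$ and its first partial derivatives in $a$ bounded by one. Let $\mathcal M_2\subset\mathcal M_1$ also require continuous second partial derivatives in $a$ bounded by one. Neither class imposes smoothness in $x$.

The trimmed curve is $\psi(a;t)=\mathbb E[\mu(X,a)\mid\pi(a|X)>t]$. To see how it can mislead, let $X$ be uniform on $[-1,2]$, let $A-X$ be independent of $X$ with a symmetric density on $[-1,1]$, and let $\mu(x,a)=(a-2x)/10$. The subjects retained at dose $a\in[0,1]$ are symmetric about $x=a$, so $\psi(a;t)=-a/10$. Yet every subject's slope is $+1/10$.

### 2.3 Faithful Curves

A *step* is an ordered pair $(a,b)$ in $[0,1]^k$ whose points differ in at most one coordinate. Its *unanimous effect* is
$$\Lambda_\mu(a,b)=\int_0^1\inf_{x\in\mathcal X}\frac{d}{dt}\mu\{x,a+t(b-a)\}\,dt .$$
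The integrand is bounded and upper semicontinuous. The map $\mu\mapsto\Lambda_\mu$ is concave and positively homogeneous, and $\Lambda_{-\mu}(a,b)=\Lambda_\mu(b,a)$. Also, $\Lambda_\mu$ is additive when a step is cut in two.

A function $\theta$ on $[0,1]^k$ is **faithful** to $\mu$ if $\theta(b)-\theta(a)\ge\Lambda_\mu(a,b)$ for every step. Applied in both directions, this says that the slope of $\theta$ lies between $\inf_x\partial\mu$ and $\sup_x\partial\mu$. Thus a faithful curve is flat where treatment has no effect and rises where all responses rise. If $\mu(x,a)=f(a)+g(x)$, it equals $f$ up to a constant. Any average of $\mu(X,\cdot)$ over a fixed population is faithful.

We measure error by
$$\ell(\theta,\mu)=\sup_{\text{steps }(a,b)}\{\Lambda_\mu(a,b)-\theta(b)+\theta(a)\}\ \ge 0 .$$
For every faithful $\tilde\theta$ we have $\ell(\theta,\mu)\le\operatorname{osc}(\theta-\tilde\theta)$. Hence a lower bound for $\ell$ is a lower bound for estimating any faithful estimand.

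For $k=1$, the loss is exactly the distance to the nearest faithful curve. Indeed, $\Lambda_\mu(a,b)+\Lambda_\mu(b,c)\le\Lambda_\mu(a,c)$ on a line. So $\tilde\theta(b)=\sup_a\{\theta(a)+\Lambda_\mu(a,b)\}$ is faithful, and $0\le\tilde\theta-\theta\le\ell(\theta,\mu)$.

For a class $\mathcal M\subset\mathcal M_1$, the minimax risk is
$$\mathcal R_n(Q,\mathcal M)=\inf_{\widehat\theta}\sup\mathbb E\,\ell(\widehat\theta,\mu).$$
The supremum runs over all laws with design $Q$ and response $\mu\in\mathcal M$. The estimator may use $Q$.

## 3 Faithful Estimation for Arbitrary Designs

### 3.1 How Much Overlap is Necessary

For $k=1$ and a nonempty open interval $J\subset[0,1]$, the local residual variation is
$$v(J)=\min_g\mathbb E[\mathbb I(A\in J)\{A-g(X)\}^2].$$
For any $k$, let $\mathcal B_m$ be the $m^k$ open cubes of side $1/m$ that tile $[0,1]^k$. The common overlap at resolution $m$ is
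$$\kappa(m)=\mathbb E\Big[\min_{B\in\mathcal B_m}Q(A\in B\mid X)\Big].$$

**Theorem 1.** *Let $Q_n$ be any sequence of designs, with corresponding $v_n$ and $\kappa_n$.*

*(i) If $k=1$, then $\mathcal R_n(Q_n,\mathcal M_2)\to0$ if and only if $nv_n(J)\to\infty$ for every $J$.*

*(ii) If $k\ge2$, then $\mathcal R_n(Q_n,\mathcal M_2)\to0$ if and only if $n\kappa_n(m)\to\infty$ for every $m$.*

For a fixed design, condition (i) fails only if the covariates determine the dose within some interval. It can hold when every subject is confined to an arbitrarily short range of doses. Condition (ii) fails as soon as every subject has one excluded cube of a fixed size.

The obstruction in (ii) is a loop of doses. Each subject's response climbs steadily around the loop and drops back in the cube that this subject rarely visits. The data are then consistent with each edge of the loop being beneficial for everyone, but no surface can increase all the way around.

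**Corollary 1.** *Let $X$ be uniform on $[0,1]^k$ and $A\mid X\sim N(X,\tau_n^2I_k)$, with $0<\tau_n\le1$. Then $\mathcal R_n(Q_n,\mathcal M_2)\to0$ if and only if*
$$n\tau_n^2\to\infty\quad(k=1),\qquad\qquad\liminf_{n}\tau_n^2\log n\ge k/8\quad(k\ge2).$$

From here on, $k=1$.

### 3.2 The Minimax Risk for Every Design

Define the largest unanimous effect compatible with a signal of size $\epsilon$:
$$\omega(\epsilon)=\sup\{\Lambda_\mu(a,b):\ \mu\in\mathcal M,\ \|\mu\|\le\epsilon,\ a,b\in[0,1]\}.$$

**Theorem 2.** *There is a universal $C$ such that, for every design $Q$ and every nonempty convex class $\mathcal M\subset\mathcal M_1$ with $\mathcal M=-\mathcal M$,*
$$\tfrac18\,\omega\big(n^{-1/2}\big)\le\mathcal R_n(Q,\mathcal M)\le C\,\omega\big(\sqrt{\log n/n}\big)+C/n .$$

Convexity gives $\omega(t\epsilon)\le t\,\omega(\epsilon)$ for $t\ge1$, so the two moduli differ by at most a factor $\sqrt{\log n}$. Thus estimating a whole faithful curve is essentially no harder than detecting one unanimous effect. The logarithm cannot be removed in general. For $\mathcal M_1$ with a uniformly randomized dose, $\omega(\epsilon)\asymp\epsilon^{2/3}$, while the sup-norm rate for Lipschitz regression is $(\log n/n)^{1/3}$.

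**Remark 1.** Theorem 2 also holds conditionally on the observed $(X_i,A_i)$, with $Q$ their empirical distribution. That version needs no knowledge of the propensity score. It is useful when $\mathcal M$ restricts the dependence on $x$, as a Hölder or kernel ball does.

### 3.3 The Cost of Effect Heterogeneity

Let $\mathcal M_{\rm add}$ contain the responses in $\mathcal M_1$ of the form $f(a)+g(x)$. In this class there is no question of interpretation, and the loss is $\operatorname{osc}(\theta-f)$. Its risk is therefore a benchmark that no faithful estimand can beat.

**Theorem 3.** *There is a universal $C$ such that, whenever $\pi(\cdot|x)$ is a log-concave density for every $x$,*
$$\mathcal R_n(Q,\mathcal M_{\rm add})\le\mathcal R_n(Q,\mathcal M_1)\le C(\log n)^{3/2}\,\mathcal R_n(Q,\mathcal M_{\rm add}).$$

The covariate distribution is arbitrary. The location, scale, shape and support of $\pi(\cdot|x)$ may vary arbitrarily with $x$ and $n$. The result covers heteroskedastic Gaussian propensity scores, as fitted by Branson et al. (2023), and uniform ones with disjoint supports.

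Some condition on the design is needed. Let $X$ be uniform on $(0,1)$, and let $A$ equal $0$ or $X$ according to a fair coin. In the additive model, $f(a)-f(0)$ is the regression of a signed outcome on $X$, so it is consistently estimable. But $v(J)=0$ for every $J$, so by Theorem 1 the risk over $\mathcal M_1$ does not vanish.

## 4 Doubly Robust Estimation when the Design is Unknown

We now target one particular faithful curve,
$$\theta^*(a)=\int_0^a\mathbb E[\partial\mu(X,s)\mid A=s]\,ds .$$
Its slope at $a$ is the average effect of a small dose increase among the subjects who receive $a$. Hence an intervention that shifts each dose by $t\,g(A)$, with $g$ bounded and supported in $[0,1]$, has first-order effect $t\,\mathbb E[g(A)\,\partial\theta^*(A)]$.

In this section, norms are restricted to the event $A\in[0,1]$. We make three assumptions, for constants $L\ge3$ and $\tau\in(0,1]$.

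* **(A1) Marginal density.** On $[0,1]$, $p(a)=\mathbb E\,\pi(a|X)$ is $L$-Lipschitz and lies in $[1/L,L]$.
* **(A2) Finite information.** Each $\pi(\cdot|x)$ is absolutely continuous on $[0,1]$. The score $u(x,a)=\partial\log\{\pi(a|x)/p(a)\}$, set to zero where $\pi=0$, satisfies $\|u\|\le L/\tau$.
* **(A3) Nuisance estimates.** The functions $\widehat\mu$ and $\widehat u$ are fixed, for example by conditioning on a training sample. We have $\mu,\widehat\mu\in\mathcal M_1$, $\|\widehat\mu-\mu\|\le\epsilon_\mu$ and $\|\widehat u-u\|\le\epsilon_u\le1/\tau$.

These allow each subject's propensity score to vanish outside an interval of length $2\tau$.

### 4.1 Estimation and Inference

Let $\widehat p$ be the histogram estimate of $p$ with $\lceil\sqrt n\rceil$ equal bins on $[0,1]$. Define
$$R=Y-\widehat\mu(X,A),\qquad D=\partial\widehat\mu(X,A)-R\,\widehat u(X,A),\qquad\widehat\Gamma(a)=\mathbb P_n\Big\{\frac{\mathbb I(0\le A\le a)\,D}{\widehat p(A)}\Big\}.$$
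The estimator is a univariate regression on $A_i\in[0,1]$ of the pseudo-outcomes
$$\widehat\xi_i=R_i+\widehat\Gamma(A_i).$$

**Theorem 4.** *Assume (A1)–(A3), and let $e_i=R_i-\mathbb E[R\mid A=A_i]$. There are a number $c_0$ and a random function $\mathrm{Rem}$ such that, for all $i$ with $A_i\in[0,1]$,*
$$\widehat\xi_i=c_0+\theta^*(A_i)+e_i+\mathrm{Rem}(A_i),\qquad\mathbb E\sup_{a\in[0,1]}|\mathrm{Rem}(a)|\le C\Big(\epsilon_\mu\epsilon_u+\frac1{\tau\sqrt n}\Big).$$
*The constant $C$ depends only on $L$.*

The remainder is uniform in the dose, although the nuisance errors are only averages over the observed data. So any linear smoother with bounded absolute weight sum behaves, up to this remainder, as if $\theta^*$ were an ordinary regression function.

Below, "$\beta$-Hölder" means that the derivatives up to order $\lceil\beta\rceil-1$ are bounded by $L$, and the last is Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$. For $\beta=1$, this holds automatically for $\theta^*$.

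**Corollary 2.** *Fix a distribution and assume (A1)–(A3), with $\theta^*$ $\beta$-Hölder for some $\beta\in[1,2]$. Let $K$ be a bounded symmetric density on $[-1,1]$. Let $\widehat\theta(a)=\sum_iW_i(a)\widehat\xi_i$, with weights $W_i(a)\propto K\{(A_i-a)/h\}$ summing to one. Suppose*
$$nh\to\infty,\qquad nh^{2\beta+1}\to0,\qquad\epsilon_\mu\to0,\qquad\epsilon_\mu\epsilon_u=o\{(nh)^{-1/2}\}.$$
*If $\sigma^2(s)=\mathbb E[\operatorname{Var}(Y|X,A)\mid A=s]$ is continuous and positive at distinct $a,b\in(0,1)$, then*
$$\sqrt{nh}\big\{\widehat\theta(b)-\widehat\theta(a)-\theta^*(b)+\theta^*(a)\big\}\rightsquigarrow N\Big(0,\ \Big\{\frac{\sigma^2(a)}{p(a)}+\frac{\sigma^2(b)}{p(b)}\Big\}\int K^2\Big).$$
*The variance is consistently estimated by $nh\sum_i\{W_i(b)-W_i(a)\}^2R_i^2$.*

This is the variance of the same smoother in a randomized trial with dose density $p$ and noise variance $\sigma^2$. Under constant outcome variance, the usual doubly robust estimator has $\mathbb E[1/\pi(a|X)]$ in place of $1/p(a)$. That quantity is never smaller, and it is infinite when positivity fails.

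### 4.2 Minimax Optimality

Fix $\beta\ge1$, and take $\sqrt{\log n/n}\le\epsilon_\mu\le1$ and $0\le\epsilon_u\le1/\tau$. Let $\mathcal P$ contain all triples $(P,\widehat\mu,\widehat u)$ that satisfy (A1)–(A3) with $\theta^*$ $\beta$-Hölder. Estimators may use the data, $\widehat\mu$, $\widehat u$ and the parameters of the class.

**Theorem 5.** *Let*
$$r_n=\Big(\frac{\log n}n\Big)^{\beta/(2\beta+1)}+\min\Big\{1,\ \frac1{\tau\sqrt n}+\epsilon_\mu\epsilon_u\Big\}.$$
*There are constants $c,C$, depending only on $\beta$ and $L$, such that*
$$c\,r_n\le\inf_{\widehat\theta}\sup_{\mathcal P}\mathbb E\,\ell(\widehat\theta,\mu)\le\inf_{\widehat\theta}\sup_{\mathcal P}\mathbb E\operatorname{osc}(\widehat\theta-\theta^*)\le C\,r_n .$$
*The upper bound holds for any $\mathcal X$. The lower bound holds already when $\mathcal X$ is a rectangle in $\mathbb R^2$.*

The three terms come from univariate regression, weak overlap and nuisance estimation. Since the left side uses $\ell$, no other faithful estimand can reduce the order of $r_n$.

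## 5 Discussion and Conclusion

With one continuous treatment, local comparisons can be joined into a curve that never contradicts the subjects it summarizes. For log-concave propensity scores, this costs almost nothing relative to assuming homogeneous effects. With several treatments, local comparisons cannot be joined into a faithful surface unless some subjects could have received every dose.

The results have limitations. A faithful curve is defined up to a constant, and $\theta^*(b)-\theta^*(a)$ accumulates effects over a changing population. It is not the effect of moving one fixed group from $a$ to $b$. The upper bounds in Section 3 use the design, except in the conditional form of Remark 1. The estimator in Theorem 2 does not prespecify which faithful curve it approaches, and we have not studied its computation. Section 4 gives an explicit estimator, but it excludes propensity scores that jump in the dose. Finally, we do not know the best power of the logarithm in Theorem 3.

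---

# SUPPLEMENTARY MATERIAL

* Section S1: A two-point lower bound used throughout.
* Section S2: Proofs of Theorem 1 and Corollary 1.
* Section S3: Proof of Theorem 2.
* Section S4: Proof of Theorem 3.
* Section S5: Proofs of Theorem 4 and Corollary 2.
* Section S6: Proof of Theorem 5.

## S1 A Two-Point Lower Bound

**Lemma 1.** *Let $\mu^0,\mu^1\in\mathcal M_1$ with $\mu^0/2,\mu^1/2\in\mathcal M$ and $n\|\mu^0-\mu^1\|^2\le1$. If $\ell(\theta,\mu^0)+\ell(\theta,\mu^1)\ge r$ for every $\theta$, then $\mathcal R_n(Q,\mathcal M)\ge r/8$.*

*Proof.* Let $Y\in\{-1,1\}$ have conditional mean $\mu^0/2$ or $\mu^1/2$. Two such variables with means $s,t\in[-1/2,1/2]$ have Kullback–Leibler divergence at most $(s-t)^2/(1-t^2)\le\frac43(s-t)^2$. The divergence between the two samples is thus at most $1/3$, and by Pinsker's inequality their total variation distance is below $1/2$. By homogeneity, the two losses sum to at least $r/2$. So the two risks sum to at least $r/4$. ∎

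Note that $\ell(\theta,\mu)+\ell(\theta,-\mu)\ge2\Lambda_\mu(a,b)$ for every $\theta$ and every step.

## S2 Proofs of Theorem 1 and Corollary 1

### S2.1 One Treatment

The minimizer in $v(J)$ is $g_J(x)=\mathbb E[A\mid X=x,A\in J]\in J$. Where this is undefined, set it to the midpoint of $J$.

*Sufficiency.* Let $J_1,\dots,J_m$ be the intervals in $\mathcal B_m$. Put
$$\alpha_j=\mathbb I(A\in J_j)\{A-g_{J_j}(X)\}/v(J_j),\qquad\widehat\gamma_j=\mathbb P_n(\alpha_jY).$$
Then $\operatorname{Var}(\widehat\gamma_j)\le1/\{nv(J_j)\}$. Since $\mathbb E[\alpha_j\mid X]=0$,
$$\gamma_j:=\mathbb E\widehat\gamma_j=\mathbb E\big[\alpha_j\{\mu(X,A)-\mu(X,g_{J_j}(X))\}\big].$$
This is an average of difference quotients of $\mu(X,\cdot)$ within $J_j$. The weights $\mathbb I(A\in J_j)\{A-g_{J_j}(X)\}^2/v(J_j)$ are nonnegative with mean one. As $|\partial^2\mu|\le1$, for all $s\in J_j$,
$$\inf_x\partial\mu(x,s)-1/m\le\gamma_j\le\sup_x\partial\mu(x,s)+1/m .$$
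The continuous curve with slope $\widehat\gamma_j$ on $J_j$ therefore has loss at most $1/m+m^{-1}\sum_j|\widehat\gamma_j-\gamma_j|$. Hence $\mathcal R_n\le1/m+\max_j\{nv(J_j)\}^{-1/2}$. Let $n\to\infty$ and then $m\to\infty$.

*Necessity.* Fix $J$. Let $\chi$ be smooth, supported in $J$, with values in $[0,1]$, and equal to one on the middle third $[a,b]$ of $J$. Put $\mu(x,s)=\delta\chi(s)\{s-g_J(x)\}$, which lies in $\mathcal M_2$ for $\delta\le c_J$. Then $\|\mu\|^2\le\delta^2v(J)$ and $\Lambda_\mu(a,b)=\delta|J|/3$. Apply Lemma 1 to $\pm\mu$, with $\delta=\min[c_J,\{4nv(J)\}^{-1/2}]$. It gives $\mathcal R_n\ge\delta|J|/12$.

### S2.2 Several Treatments

*Sufficiency.* Let $w(x)=\min_{B\in\mathcal B_m}Q(A\in B\mid x)$ and $\kappa=\kappa(m)$. The surface $\theta_w(a)=\mathbb E[w(X)\mu(X,a)]/\kappa$ is faithful. Estimate it on the cube $B$ by
$$\widehat\theta_B=\frac1\kappa\,\mathbb P_n\Big\{\frac{w(X)\,\mathbb I(A\in B)\,Y}{Q(A\in B\mid X)}\Big\},$$
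with $0/0=0$. The bias is at most $k/m$ at each point of the closure of $B$, and the variance is at most $1/(n\kappa)$. Hence $\mathcal R_n\le2k/m+2\{m^k/(n\kappa)\}^{1/2}$.

*Necessity.* Fix $m$, and let $M=4m$ and $N=M^k$. Consider the grid graph on the centers of the cubes in $\mathcal B_M$. A snake path through the last $k-1$ coordinates shows that it contains a spanning $M\times M^{k-1}$ rectangular grid. Since $M$ is even and $k\ge2$, it has a Hamiltonian cycle $z_1,\dots,z_N$, which we index modulo $N$. Each edge is a step.

Choose a smooth even $\phi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\phi(t)+\phi(1-t)=1$ on $[0,1]$. Let $\phi_z(a)=\prod_{l=1}^k\phi\{M(a_l-z_l)\}$. Along an edge from $z$ to $z'$, a function $\sum_yc_y\phi_y$ equals $c_z+(c_{z'}-c_z)\phi(1-t)$, for $t\in[0,1]$. So if every subject's response has this form with $c_{z'}-c_z=\delta$, the unanimous effect of that edge is $\delta$.

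In each $B\in\mathcal B_m$, *mark* the grid point lying $3/(2M)$ above the lower corner in every coordinate. Its function $\phi_z$ vanishes outside $B$. No two marked points are adjacent.

For each $x$, let $B(x)$ be the first cube that minimizes $Q(A\in B\mid x)$, and let $z_{i(x)}$ be its marked point. Define
$$\mu^0(x,\cdot)=\delta\sum_{j=1}^{N}j\,\phi_{z_{i(x)+j}},\qquad\mu^1(x,\cdot)=\delta\sum_{j=0}^{N-1}j\,\phi_{z_{i(x)+j}} .$$
Both lie in $\mathcal M_2$ if $\delta\le c_{m,k}$. Their difference is $\delta N\phi_{z_{i(x)}}$, so $\|\mu^0-\mu^1\|^2\le\delta^2N^2\kappa(m)$.

Under $\mu^0$, every edge of the cycle that does not leave a marked point has unanimous effect $\delta$. Under $\mu^1$, the same holds for every edge that does not enter a marked point. Each edge is of at least one of these two kinds. Any $\theta$ has $\theta(z_{j+1})\le\theta(z_j)$ for some $j$, so $\ell(\theta,\mu^0)+\ell(\theta,\mu^1)\ge\delta$. Lemma 1 gives
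$$\mathcal R_n\ge\tfrac18\min\big[c_{m,k},\ N^{-1}\{n\kappa(m)\}^{-1/2}\big].\qquad∎$$

### S2.3 Proof of Corollary 1

Let $k=1$. Taking $g(X)=X$ gives $v(J)\le\tau^2$. If $x$ lies in the middle third of $J$, then $\pi(\cdot|x)\ge c/\tau$ on the interval $x\pm\tau|J|/3$, which lies in $J$. So $v(J)\ge c_J\tau^2$, and Theorem 1(i) applies.

Let $k\ge2$. Since $\kappa(1)\ge\kappa(2)$, we may take $m\ge2$. For each $x$, some corner cube is at distance at least $1/2-1/m$ from $x$ in every coordinate. Conversely, suppose $x$ is within $1/(4m)$ of the center in every coordinate. Then each cube contains a subcube of side $1/(2m)$ that is within $1/2-1/(4m)$ of $x$ in every coordinate. Hence
$$c_{m,k}\exp\Big\{-\frac k{2\tau^2}\Big(\frac12-\frac1{4m}\Big)^2\Big\}\le\kappa(m)\le\exp\Big\{-\frac k{2\tau^2}\Big(\frac12-\frac1m\Big)^2\Big\}.$$
If $\liminf\tau_n^2\log n\ge k/8$, the left inequality gives $n\kappa_n(m)\to\infty$ for each $m$. Otherwise, for large $m$, the right inequality gives $n\kappa_n(m)\le1$ along a subsequence. ∎

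## S3 Proof of Theorem 2

The key fact is that a closed walk on a line must turn back.

**Lemma 2.** *Let $G\subset[0,1]$ be a finite set containing $0$, let $\mathcal C\subset\mathcal M_1$ be nonempty, and let $r\ge0$. Suppose $\Lambda_\nu(a,b)+\Lambda_{\nu'}(b,a)\le r$ for all $\nu,\nu'\in\mathcal C$ and $a,b\in G$. Then some $\theta:G\to\mathbb R$ satisfies $\theta(b)-\theta(a)\ge\Lambda_\nu(a,b)-r$ for all $\nu\in\mathcal C$ and $a,b\in G$.*

*Proof.* We first show that every closed walk $a_0,\dots,a_N=a_0$ in $G$, with any $\nu_1,\dots,\nu_N\in\mathcal C$, satisfies
$$\sum_{j=1}^N\Lambda_{\nu_j}(a_{j-1},a_j)\le(N-1)r .$$
This is trivial for $N=1$. For $N\ge2$, the walk is not strictly monotone. So it has consecutive points $a,b,c$ with $c$ weakly between $a$ and $b$, or with $a$ weakly between $b$ and $c$. In the first case,
$$\Lambda_\nu(a,b)+\Lambda_{\nu'}(b,c)=\Lambda_\nu(a,c)+\{\Lambda_\nu(c,b)+\Lambda_{\nu'}(b,c)\}\le\Lambda_\nu(a,c)+r .$$
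In the second case, the same sum is at most $\Lambda_{\nu'}(a,c)+r$. Delete $b$ from the walk and use induction.

Now let $\theta(b)$ be the supremum of $\sum_j\{\Lambda_{\nu_j}(a_{j-1},a_j)-r\}$ over all walks from $0$ to $b$ and all $\nu_j\in\mathcal C$. Closing each walk with the step $(b,0)$ shows that $\theta(b)$ is finite. Appending the step $(a,b)$ to walks ending at $a$ gives the required inequality. ∎

*Lower bound.* Apply Lemma 1 to $\pm\mu$ with $\|\mu\|\le1/(2\sqrt n)$. This gives $\mathcal R_n\ge\omega\{1/(2\sqrt n)\}/4\ge\omega(n^{-1/2})/8$.

*Upper bound.* Since $\mathcal R_n\le1$, we may assume $n$ is large. Put $\epsilon=\sqrt{\log n/n}$, $\omega=\omega(\epsilon)$ and $G=\{0,1/n,\dots,1\}$.

By homogeneity, $\Lambda_\mu(a,b)\le\omega+(\omega/\epsilon)\|\mu\|$ for all $\mu\in\mathcal M$. Consider the function $\Lambda_\mu(a,b)-\langle\alpha,\mu\rangle$. It is concave in $\mu\in\mathcal M$. It is affine and weakly continuous in $\alpha$ on the weakly compact ball $\|\alpha\|\le\omega/\epsilon$. Under these conditions, Fan's (1953) minimax theorem allows $\min_\alpha$ and $\sup_\mu$ to be exchanged. So there is an $\alpha_{ab}$ in the ball with
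$$\Lambda_\mu(a,b)\le\omega+\langle\alpha_{ab},\mu\rangle\qquad\text{for all }\mu\in\mathcal M.\tag{1}$$

The variable $\alpha_{ab}(X,A)Y$ has mean $\langle\alpha_{ab},\mu\rangle$ and variance at most $\omega^2/\epsilon^2$. For variance at most $s^2$ and $\lceil8\log(1/\eta)\rceil\le n$, the median-of-means estimator errs by at most $Cs\sqrt{\log(1/\eta)/n}$ with probability at least $1-\eta$ (Lugosi and Mendelson, 2019). Take $\eta=n^{-1}(n+1)^{-2}$. We obtain statistics $T_{ab}$ such that, with probability at least $1-1/n$,
$$|T_{ab}-\langle\alpha_{ab},\mu\rangle|\le C_0\,\omega\qquad\text{for all }a,b\in G.\tag{2}$$
After enlarging $C_0$, we may round each $T_{ab}$ to a multiple of $\omega$. This makes everything below measurable.

Let $\mathcal C$ be the set of all responses in $\mathcal M$ that satisfy (2). For $\nu,\nu'\in\mathcal C$, the function $(\nu-\nu')/2$ lies in $\mathcal M$, and its inner product with $\alpha_{ab}$ is at most $C_0\omega$. By superadditivity and (1),
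$$\Lambda_\nu(a,b)+\Lambda_{\nu'}(b,a)\le\Lambda_{\nu-\nu'}(a,b)\le2(1+C_0)\omega=:r .$$
Take $\theta$ from Lemma 2 and set $\widehat\theta(a)=\theta(\lfloor na\rfloor/n)$. If $\mathcal C$ is empty, set $\widehat\theta=0$.

The function $\Lambda_\mu$ is 1-Lipschitz in each endpoint. So the loss is at most $r+2/n$ when $\mu\in\mathcal C$, and at most $r+2$ always. The risk is therefore at most $r+4/n$.

For Remark 1, take $T_{ab}=\mathbb P_n(\alpha_{ab}Y)$ and obtain (2) from Hoeffding's inequality. The rest of the proof, including Lemma 1, is unchanged. ∎

## S4 Proof of Theorem 3

The first inequality follows from $\mathcal M_{\rm add}\subset\mathcal M_1$. For the second, we turn a heterogeneous response with a unanimous effect into an additive response with nearly the same effect and comparable norm.

We use one consequence of log-concavity. If $\rho$ is a log-concave density with distribution function $F$, and $s\le z\le t$, then
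$$F(s)\rho(t)\le\rho(z),\qquad\{1-F(t)\}\rho(s)\le\rho(z).\tag{3}$$
Indeed, $\rho(y)\rho(t)\le\rho(z)\rho(y+t-z)$ for $y\le z$, and integrating over $y\le z$ gives the first inequality. Reflection gives the second.

Fix $\mu\in\mathcal M_1$ with $\|\mu\|\le\epsilon$, and a step with $\Lambda=\Lambda_\mu(a,b)>0$. Replacing $\mu$ by $-\mu$ if needed, assume $a<b$. Write $\mu_x=\mu(x,\cdot)$. All constants in this section are universal.

**Step 1: a monotone common response.** Let $f(t)=\Lambda_\mu(a,t)$ on $[a,b]$. Then $f$ is 1-Lipschitz, $f(b)-f(a)=\Lambda$, and $\mu_x-f$ is nondecreasing for every $x$.

Let $H(t)=\int_a^tf$, and let $\underline H$ be its greatest convex minorant on $[a,b]$. The two functions agree on a closed contact set containing $a$ and $b$, and $\underline H$ is affine on each complementary interval. At an interior contact point, $\underline H$ is differentiable with derivative $f$. So $\tilde f=\underline H'$ is continuous and nondecreasing. Since $\underline H\le H$ with equality at the endpoints, $\tilde f(b)-\tilde f(a)\ge\Lambda$.

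For $t\in(a,b)$, let $t^-\le t\le t^+$ be the nearest contact points. Then $\tilde f$ is constant on $[t^-,t^+]$. If $\tilde f(s)<\tilde f(t)$, then $s\le s^+<t^-\le t$ and $\tilde f(t)-\tilde f(s)=f(t^-)-f(s^+)$. Hence $\tilde f$ is 1-Lipschitz.

Write $\operatorname{av}_I$ for the average over an interval $I$, meaning the value if $I$ is a point. From $\underline H\le H$ we get $\tilde f(t)\le\operatorname{av}_{[t^-,t]}f$ and $\tilde f(s)\ge\operatorname{av}_{[s,s^+]}f$. Since $\mu_x-f$ is nondecreasing, whenever $\tilde f(s)<\tilde f(t)$ we have
$$\tilde f(t)-\tilde f(s)\le\operatorname{av}_{[t^-,t]}\mu_x-\operatorname{av}_{[s,s^+]}\mu_x .\tag{4}$$

**Step 2: a variance bound.** Let $\rho$ be a log-concave density on $[a,b]$ with distribution function $F$. We have
$$\operatorname{Var}_\rho(\tilde f)=\iint_{s<t}\{\tilde f(t)-\tilde f(s)\}^2\rho(s)\rho(t)\,ds\,dt,$$
and only pairs with $s^+<t^-$ contribute. By (4), this is at most
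$$2\int F(t^-)\rho(t)\big(\operatorname{av}_{[t^-,t]}|\mu_x|\big)^2dt+2\int\{1-F(s^+)\}\rho(s)\big(\operatorname{av}_{[s,s^+]}|\mu_x|\big)^2ds .$$
By (3), each weight is at most $\rho(z)$ for every $z$ in its averaging interval. So each integrand is bounded almost everywhere by the squared Hardy–Littlewood maximal function of $\mu_x\sqrt\rho$. The maximal inequality in $L_2(\mathbb R)$ gives $\operatorname{Var}_\rho(\tilde f)\le C\int\mu_x^2\rho$.

Apply this to $\pi=\pi(\cdot|x)$ restricted to $[a,b]$ and renormalized. We obtain a number $c_x$ with
$$V_x:=\int_a^b(\tilde f-c_x)^2\pi\le C\int\mu_x^2\,\pi .\tag{5}$$
This is trivial if $[a,b]$ has no mass.

**Step 3: a regular window.** Choose an integer $N$ with $1\le N\le C\log(2/\Lambda)$ and $2^N\ge(2N+1)/\Lambda$. Put $\eta=\Lambda/(2N+1)$. Choose points $t_0<\dots<t_{2N+1}$ in $[a,b]$ with $\tilde f(t_j)=\tilde f(a)+j\eta$, and let $I_j=[t_{j-1},t_j]$. Each length $|I_j|$ lies in $[\eta,1]$.

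We claim that some $j\in\{2,\dots,2N\}$ satisfies
$$|I_j|\le2\min(|I_{j-1}|,|I_{j+1}|).\tag{6}$$
If not, start at $j=N+1$ and repeatedly move to a neighbor of less than half the length. The moves cannot reverse direction, so there are $N$ of them. This gives $\eta<2^{-N}$, a contradiction.

**Step 4: the additive response.** For this $j$, define
$$g(t)=\min\{\tilde f(t)-\tilde f(t_{j-1}),\ \tilde f(t_j)-\tilde f(t)\}\quad\text{on }I_j,$$
and let $g=0$ elsewhere. Then $g$ is 1-Lipschitz and rises from $0$ to $\eta/2$. On $[a,b]$ it satisfies $|g(t)-g(s)|\le|\tilde f(t)-\tilde f(s)|$.

Now let $F$ be the distribution function of $\pi$. Split the double integral for the variance according to whether both points lie in $[a,b]$. This gives
$$\operatorname{Var}\{g(A)\mid X=x\}\le V_x+\{F(a)+1-F(b)\}\int_{I_j}g^2\pi .$$
For $t\in I_j$ and $z\in I_{j-1}$, we have $0\le g(t)\le\tilde f(t)-\tilde f(z)$. By (3), we also have $F(a)\pi(t)\le\min\{\pi(t),\pi(z)\}$. Therefore
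$$F(a)g(t)^2\pi(t)\le2\{\tilde f(t)-c_x\}^2\pi(t)+2\{\tilde f(z)-c_x\}^2\pi(z).$$
Average over $z\in I_{j-1}$ and integrate over $t\in I_j$. By (6), $F(a)\int_{I_j}g^2\pi\le4V_x$. The term with $1-F(b)$ is bounded in the same way, using $I_{j+1}$. With (5), this yields
$$\mathbb E\operatorname{Var}\{g(A)\mid X\}\le C\epsilon^2 .$$

Let $g_1$ be a mollification of $g$ within $\min(\epsilon,\eta/8)$ of it in sup-norm. Put $\nu(x,t)=g_1(t)-\mathbb E[g_1(A)\mid X=x]$. Then $\nu\in\mathcal M_{\rm add}$, $\|\nu\|\le C\epsilon$, and $\nu$ has a unanimous effect of at least $\eta/4$.

**Step 5: conclusion.** Let $\omega_1$ and $\omega_{\rm add}$ be the moduli of the two classes. Rescaling $\nu$ and taking the supremum over $\mu$ gives
$$\omega_{\rm add}(\epsilon)\ge c\,\omega_1(\epsilon)/\log\{2/\omega_1(\epsilon)\}.$$
The response $\epsilon\sin a$ shows that $\omega_1(\epsilon)\ge\omega_{\rm add}(\epsilon)\ge\epsilon\sin1$ for $\epsilon\le1$. Take $\epsilon=n^{-1/2}$ and apply Theorem 2 to both classes:
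$$\mathcal R_n(Q,\mathcal M_1)\le C\sqrt{\log n}\;\omega_1(n^{-1/2})\le C(\log n)^{3/2}\omega_{\rm add}(n^{-1/2})\le C(\log n)^{3/2}\,\mathcal R_n(Q,\mathcal M_{\rm add}).\qquad∎$$

## S5 Proofs of Theorem 4 and Corollary 2

### S5.1 The Product Remainder

Let $q(a|x)=\pi(a|x)/p(a)$, so that $\mathbb E[f(X,A)\mid A=a]=\int f(x,a)q(a|x)\,dP(x)$. For each $x$, the function $q(\cdot|x)$ is absolutely continuous with $\partial q=uq$ almost everywhere. This includes the set where $q=0$, since a nonnegative function has derivative zero at its interior zeros wherever it is differentiable.

Let $f$ be bounded, with a bounded continuous derivative in $a$. Since $\|u\|<\infty$, Fubini's theorem gives
$$\mathbb E[f\mid A=a]-\mathbb E[f\mid A=0]=\int_0^a\mathbb E[\partial f+fu\mid A=s]\,ds.\tag{7}$$

Put $\Delta=\mu-\widehat\mu$ and $\bar R(a)=\mathbb E[R\mid A=a]=\mathbb E[\Delta\mid A=a]$. Also put
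$$\bar D(s)=\mathbb E[D\mid A=s]=\mathbb E[\partial\widehat\mu-\Delta\widehat u\mid A=s],\qquad\Gamma(a)=\int_0^a\bar D(s)\,ds .$$
Applying (7) to $\Delta$ gives
$$\bar R(a)+\Gamma(a)=\bar R(0)+\theta^*(a)+\int_0^a\mathbb E[\Delta(u-\widehat u)\mid A=s]\,ds .$$
By (A1) and Cauchy–Schwarz, the last term is at most $L\epsilon_\mu\epsilon_u$ in absolute value. Take $c_0=\bar R(0)$. Since $\|D\|\le C/\tau$, it remains to show that
$$\mathbb E\sup_a|\widehat\Gamma(a)-\Gamma(a)|\le C\|D\|/\sqrt n .$$

### S5.2 The Error in $\widehat\Gamma$

Let $m=\lceil\sqrt n\rceil$. Let bin $J_j$ have count $N_j$ and probability $P_j\ge1/(Lm)$. Condition on the bin, if any, to which each observation belongs. The observations remain independent, and
$$\widehat\Gamma(a)=\sum_j\sum_{i:A_i\in J_j}\frac{\mathbb I(A_i\le a)D_i}{mN_j}$$
has conditional mean
$$\sum_j\mathbb I(N_j>0)\int_{J_j\cap[0,a]}\bar D(s)\,\frac{p(s)}{mP_j}\,ds .$$
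On $J_j$ we have $|p(s)/(mP_j)-1|\le L^2/m$. Also, $\Pr(N_j=0)\le e^{-n/(Lm)}\le C/\sqrt n$ and $\int_0^1|\bar D|\le L\|D\|$. So the expected supremum distance between the conditional mean and $\Gamma$ is at most $C\|D\|/\sqrt n$.

For the centered part, symmetrize and order the observations by $A_i$. The supremum over $a$ is then a maximum of partial sums of a Rademacher series. Doob's inequality bounds the expected supremum by
$$4\Big[\sum_j\frac{\mathbb E(D^2\mid A\in J_j)}{m^2}\,\mathbb E\frac{\mathbb I(N_j>0)}{N_j}\Big]^{1/2}.$$
Since $\mathbb E\{\mathbb I(N_j>0)/N_j\}\le2\,\mathbb E\{1/(N_j+1)\}\le2/(nP_j)$, this is at most $4\sqrt2\,L\|D\|/\sqrt n$. Theorem 4 follows. ∎

### S5.3 Proof of Corollary 2

Insert the expansion of Theorem 4 into the smoother. The constant $c_0$ cancels, and the remainder contributes $o_P\{(nh)^{-1/2}\}$. Since $K$ is symmetric and $p$ is Lipschitz, $\sum_iW_i(a)(A_i-a)=O_P(h^2+\sqrt{h/n})$. So the smoothing bias is $O_P(h^\beta+\sqrt{h/n})=o_P\{(nh)^{-1/2}\}$.

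The function $s\mapsto\mathbb E[\Delta^2\mid A=s]$ has integral at most $L\epsilon_\mu^2$. By (7), its total variation is at most $C\epsilon_\mu/\tau$. It therefore tends to zero uniformly. Hence $\operatorname{Var}(e\mid A=s)$ and $\mathbb E[R^2\mid A=s]$ both equal $\sigma^2(s)+o(1)$, uniformly in $s$.

The $e_i$ are bounded and conditionally centered, so Lindeberg's theorem gives
$$(nh)^{-1/2}\sum_iK\{(A_i-a)/h\}\,e_i\rightsquigarrow N\Big(0,\ p(a)\sigma^2(a)\int K^2\Big).$$
This holds jointly with the corresponding statement at $b$, with zero covariance because the two windows are eventually disjoint. Finally, $(nh)^{-1}\sum_iK\{(A_i-a)/h\}\to p(a)$ in probability. Slutsky's lemma gives the limit, and the law of large numbers gives consistency of the variance estimate. ∎

## S6 Proof of Theorem 5

The middle inequality holds because $\theta^*$ is faithful. By adjusting constants, we may assume $n$ is large; the finitely many small $n$ are covered by the estimator $\widehat\theta=0$ and by the first lower bound below. Let $h\asymp(\log n/n)^{1/(2\beta+1)}$, with $1/h$ an integer.

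### S6.1 Upper Bound

The estimator $\widehat\theta=0$ has error at most one, which handles the minimum in $r_n$. Otherwise, split $[0,1]$ into bins of width $h$. In each bin, fit a polynomial of degree $\lceil\beta\rceil-1$ to the pseudo-outcomes by least squares.

Let $\varphi$ be the vector of monomials in the rescaled position within a bin. The bin's Gram matrix is $(nh)^{-1}\sum\varphi(A_i)\varphi(A_i)^\top$, summed over its observations. By (A1) and Bernstein's inequality, all these matrices have eigenvalues in $[c,C]$ with probability at least $1-C/n$. Off this event, output zero.

On this event, the fit has weights $W_i(a)$ that reproduce polynomials, vanish outside the bin containing $a$, and satisfy $\sum_i|W_i(a)|\le C$. The three nonconstant terms in Theorem 4 contribute as follows.

* The term $\theta^*(A_i)$ gives a bias of at most $Ch^\beta$.
* The term $\mathrm{Rem}$ gives at most $C\sup|\mathrm{Rem}|$.
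* Given the doses, the $O(1/h)$ coordinates of the vectors $(nh)^{-1}\sum\varphi(A_i)e_i$ are sub-Gaussian with variance proxy $C/(nh)$. So the noise has expected supremum at most $C\sqrt{\log n/(nh)}$.

Adding these proves the upper bound.

### S6.2 Lower Bound

Let $X=(X_1,X_2)$ be uniform on $\mathcal X=[-1,2]\times[0,1]$. Let $\rho(t)=\frac{15}{16}(1-t^2)_+^2$, and write $t=(a-x_1)/\tau$. The base design is $\pi_0(a|x)=\rho(t)/\tau$.

On $[0,1]$ this design has $p=1/3$. Its score $u_0$ satisfies $\|u_0\|\le2/\tau$, because $\int\rho'^2/\rho=10$. In every construction we take $\widehat\mu=0$, $\widehat u=u_0$ and $Y\in\{-1,1\}$. Let $\zeta$ be a smooth function with $\zeta(z)=z$ on $[-2,2]$, $|\zeta|\le3$ and $|\zeta'|\le1$. It suffices to bound the risk below by each of the three terms separately.

*Weak overlap.* Use the base design and $\mu(x,a)=\gamma\zeta(a-x_1)$, with $\gamma=\frac14\min\{1,1/(\tau\sqrt n)\}$. Then $\Lambda_\mu(0,1)=\gamma$. The full $L_2(Q)$ norm of $\mu$ is at most $\gamma\tau\le1/(4\sqrt n)\le\epsilon_\mu$. Lemma 1 applied to $\pm\mu$ gives risk at least $\gamma/4$.

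*Regression.* Use the base design and responses $\mu_j(x,a)=c_1h^\beta\chi\{(a-a_j)/h\}$. Here $\chi$ is a fixed smooth bump and the $1/h$ supports are disjoint subsets of $[0,1]$. For small $c_1$, these responses belong to the class, since $\|\mu_j\|^2\le Cc_1^2\log n/n\le\epsilon_\mu^2$.

For these responses the loss is $\operatorname{osc}(\theta-\mu_j)$, and they are separated by $ch^\beta$ in this seminorm. The divergence of each sample law from the law with $\mu=0$ is at most $Cc_1^2\log n$. For small $c_1$ this is below $\frac1{10}\log(1/h)$. Fano's method (Tsybakov, 2009, Theorem 2.5) then gives risk at least $ch^\beta$.

*Nuisance error.* Assume $\epsilon_u>0$, since otherwise there is nothing to prove. Split the range of $X_2$ into $2n^2$ equal cells, and let $U(x)\in\{-1,1\}$ be constant on each cell. Put
$$\delta=\tau\epsilon_u/4,\qquad\eta=\min(\epsilon_\mu,1/\epsilon_u)/4,\qquad\gamma=\eta\delta/\tau=\min(\epsilon_\mu\epsilon_u,1)/16 .$$
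Note that $\delta,\eta\le1/4$. Define
$$\pi_U(a|x)=\tau^{-1}\rho(t)\{1+\delta U(x)t\},\qquad\mu_U(x,a)=\eta U(x)-\gamma\zeta(a-x_1).$$

We check that each of these laws is in $\mathcal P$. By symmetry of $\rho$, $\pi_U$ is a density, $p=1/3$ on $[0,1]$, and $\|u_0\|$ is unchanged. The score differs from $u_0$ by at most $2\delta/\tau\le\epsilon_u$, so its norm is at most $3/\tau$. We have $\mu_U\in\mathcal M_1$, and on the support $\mu_U=\eta(U-\delta t)$ is bounded by $\epsilon_\mu$. Finally, $\theta^*(a)=-\gamma a$.

Every subject has slope $-\gamma$ on $[0,1]$. So $\ell(\theta,\mu_U)$ does not depend on $U$, and $\ell(\theta,\mu_U)+\ell(\theta,0)\ge\gamma$ for all $\theta$.

Now draw the signs independently and uniformly across cells. Given $x$, the density of $(a,y)$ averaged over the sign is
$$\frac{\rho(t)}{2\tau}\,\mathbb E_U\big[(1+\delta Ut)\{1+y\eta(U-\delta t)\}\big]=\frac{\rho(t)}{2\tau}.$$
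This is the density under the base design with $\mu=0$. Thus the mixture of the sample laws agrees with the base sample law on the event that no two observations share a cell. That event has probability at least $1/2$ under both laws. The two risks therefore sum to at least $\gamma/2$, and the minimax risk is at least $\gamma/4$. ∎
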